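# Aliasing and identifiability of sampled linear ODE models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurements of a linear system $x'=Ax$ at equally spaced times determine $e^A$ but need not determine $A$. This is the aliasing problem. Since the work of Phillips in 1973, the standard remedy has been to impose linear restrictions on the $n\times n$ matrix $A$. The known criteria ask for $\lfloor n/2\rfloor$ restrictions together with a rank condition, and they are only sufficient.

We prove that one restriction is enough. Any $r$ independent linear restrictions with $1\le r\le n-2$ identify almost every matrix satisfying them, unless they only fix the trace. The bound $n-2$ is sharp. For off-diagonal zero restrictions, Markov generators, and linear compartment models, we give a necessary and sufficient condition on the graph. Finally, we determine which strongly connected compartment models with one input and one output lose information through sampling.

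## I. Introduction

### A. Background

Structural identifiability is usually studied under the assumption that the outputs are known at all times (see [11], [12]). Actual data often come at equally spaced times, and we normalize the step to $1$. Samples of the state of $x'=Ax$ then reveal $e^A$. The same is true for an Ornstein–Uhlenbeck process with drift $A$ and for a Markov chain with generator $A$.

Different matrices can have the same exponential. As a running example, take the three-state chain

$$A=\begin{pmatrix}-p-q&q&p\\ p&-p-q&q\\ q&p&-p-q\end{pmatrix}.\tag{1}$$

Its eigenvalues are $0$ and $-\frac32(p+q)\pm\frac{\sqrt3}{2}(p-q)i$, and its eigenvectors do not depend on $p,q$. Hence the rates $(p,q)$ and $(p+2\pi/\sqrt3,\ q-2\pi/\sqrt3)$ give the same samples. Examples of this kind go back to [15].

*1) How existing criteria work.* Suppose that $A$ satisfies $r$ known linear restrictions. The approach of Phillips [13] has three steps.

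1. List the real logarithms of $e^A$. In general they are $A+2\pi i\sum_j k_jP_j$, where the $P_j$ are the spectral projectors of $A$ and the $k_j$ are integers, opposite on conjugate eigenvalues.
2. Impose the restrictions. This gives $r$ linear equations in up to $\lfloor n/2\rfloor$ unknowns.
3. Require these equations to have full column rank.

Phillips treated restrictions on one row of $A$. Blevins extended the criterion to general linear restrictions [2] and applied it to generic identification of Markov generators [3]. The last step needs $r\ge\lfloor n/2\rfloor$ in general, because it makes no use of the integrality of the $k_j$.

*2) Other approaches.* Hansen and Sargent [8] showed that positivity of the noise covariance often leaves only finitely many candidates; see also [10]. For Markov chains, uniqueness is known when the rates are small or the spectrum is real [6], [14], and it fails on open sets of generators with no zero rates [5]. In network reconstruction, Yue et al. [16] proposed choosing among the logarithms by sparsity.

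### B. The problem

The works above give sufficient conditions or examples of failure. We study the following question:

> *How many restrictions are needed to remove aliasing for almost all parameter values, and which restrictions do so?*

To our knowledge, neither the least number nor a characterization of the zero patterns that work was known.

### C. Our results

*The first part* concerns fully observed systems.

- One restriction suffices, and we decide identifiability for every system of at most $n-2$ linear restrictions (Main Result 1).
- We characterize the identifiable graphs, with any number of missing arcs (Main Result 2). For these graphs the true matrix is the sparsest candidate, so the graph need not be known in advance.

*The second part* concerns partial observation. Main Result 3 says when the samples of an impulse response contain as much information as the whole response.

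Our method comes from Ovchinnikov, Pogudin, and Thompson [12, Lemma 3]. They specialize a compartment model to a spanning forest, where the matrix is triangular with independent diagonal entries. This excludes integer relations among the *eigenvalues*, and hence first integrals. Aliasing is caused by integer relations among the *spectral projectors*. To exclude those, we start from the same forest and restore the deleted arcs one at a time. A coprimality argument, similar to the one in the proof of [12, Theorem 3], shows that the eigenvalues of each component can be permuted arbitrarily by moving the rates along complex loops.

General linear restrictions are reduced to graphs by the Borel fixed point theorem. This device was used for nilpotent matrix spaces in [7].

### D. Structure of the paper

Section II fixes notation. Section III gives short statements of the results, and Section IV illustrates them. Full statements and proofs are in Section V. The Appendix collects standard facts on logarithms and analytic identities.

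## II. Preliminaries

### A. Identifiability from samples

**Definition 1.** An *alias* of a real matrix $A$ is a real matrix $A'\ne A$ with $e^{A'}=e^A$. Let $\mathcal M$ be an open subset of a real affine space of matrices. We call $\mathcal M$ *identifiable from samples* if Lebesgue-almost every $A\in\mathcal M$ has no alias in $\mathcal M$.

**Notation 1.** Let $A$ be a real matrix whose nonzero eigenvalues $\lambda_1,\dots,\lambda_N$ are simple, with spectral projectors $P_1,\dots,P_N$. A vector $k\in\mathbb Z^N$ is *admissible* if $k_l=-k_j$ whenever $\lambda_l=\bar\lambda_j$. We put

$$K_k=2\pi i\sum_j k_jP_j .$$

**Notation 2.** Consider a monic polynomial in $s$ that depends polynomially on complex parameters and has nonzero discriminant. Loops of parameters that avoid the discriminant permute its roots. These permutations form its *monodromy group*. We use three standard facts.

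- Avoiding a further proper subvariety does not change the group.
- Restricting the parameters to a subspace not contained in the discriminant gives a subgroup.
- If the group is transitive, the polynomial is irreducible over the field of rational functions in the parameters.

### B. Linear compartment models

Let $G$ be a simple directed graph on $V=\{1,\dots,n\}$, and let $\mathrm{Leak}\subseteq V$. Form $\hat G$ by adding a vertex $0$ and an arc $u\to0$ for each $u\in\mathrm{Leak}$. Each arc $u\to d$ of $\hat G$ has its own rate $a_{du}$.

Let $\hat A$ be the matrix with these off-diagonal entries and with zero column sums. The matrix $A$ of the model is obtained by deleting row and column $0$. Two special cases are of interest.

- If $\mathrm{Leak}=\varnothing$ and the rates are positive, we get the Markov generators with graph $G$.
- If $\mathrm{Leak}=V$ and the rates are arbitrary reals, we get all matrices with free diagonal and the off-diagonal zeros prescribed by $G$.

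Any real matrix $A'$ extends in the same way to $\hat A'$. Since the columns of $e^{\hat A'}$ sum to $1$, the equality $e^{A'}=e^A$ is equivalent to $e^{\hat A'}=e^{\hat A}$. We call $A'$ *compartmental* if the off-diagonal entries of $\hat A'$ are nonnegative. The *arcs of* $A'$ are the positions of the nonzero off-diagonal entries of $\hat A'$.

By a *component* we mean a strongly connected component of $G$. For a component $b$, let $U(b)$ be the set of vertices from which $b$ is reachable. Let $D(b)$ be the set of vertices of $\hat G$ reachable from $b$. Both sets contain $b$.

**Definition 2.** A component $b$ is *full* if $u\to d$ is an arc of $\hat G$ for all distinct $u\in U(b)$ and $d\in D(b)$.

A component is *closed* if no arc of $\hat G$ leaves it. Let $A_b$ be the diagonal block of $A$ indexed by $b$. Put $p_b=\det(sI-A_b)/s$ if $b$ is closed, and $p_b=\det(sI-A_b)$ otherwise. The set of roots of $p_b$ is denoted by $\Lambda_b$.

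Now let $G$ be strongly connected, with nonempty sets $\mathrm{In},\mathrm{Out}\subseteq V$. For $u\in\mathrm{In}$ and $d\in\mathrm{Out}$, the impulse response and the transfer function are

$$y_{du}(t)=(e^{tA})_{du},\qquad H_{du}(s)=\big((sI-A)^{-1}\big)_{du}.$$

Put $N=n$ if there is a leak, and $N=n-1$ otherwise. The denominator $\det(sI-A)$ of $H_{du}$ has $N$ coefficients that can vary. The numerator has $n-1$, since its coefficient of $s^{n-1}$ is $\delta_{du}$.

**Definition 3.** The pair $(u,d)$ is *saturated* if these $N+n-1$ coefficients are algebraically independent functions of the rates. Sampling is *lossless* if, for almost all positive rates, any positive rates giving the same values $y_{du}(0),y_{du}(1),\dots$ for all pairs also give the same $H_{du}$ for all pairs.

By [12, Corollary 3], for a strongly connected model with an input, the coefficients of the $H_{du}$ generate the field of identifiable functions. So lossless sampling determines every function that is identifiable in continuous time.

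### C. Selecting a logarithm by sparsity

The following rule is an idealized form of the proposal in [16].

**Algorithm 1.** *Input:* $M=e^A$, where $A$ is compartmental.

*(Step 1)* Find the compartmental matrices $A'$ with $e^{A'}=M$.

*(Step 2)* Return one with the fewest arcs.

**Corollary 1.** If a model has no full component with at least three vertices, then Algorithm 1 returns $A$ for almost all positive rates.

*Proof.* By Theorem 2(a), every compartmental alias has all arcs of $\hat G$ and at least one more. ∎

## III. Main results

**Main Result 1 (see Theorem 1).** Let $1\le r\le n-2$. A system of $r$ independent linear restrictions gives identifiability from samples if and only if it is not the single restriction $\operatorname{tr}A=c$. This fails for $r=n-1$.

**Main Result 2 (see Theorem 2).** A compartment model with positive rates is identifiable from samples if and only if it has no full component with at least three vertices. For real matrices with free diagonal and prescribed off-diagonal zeros, the same holds with "two" in place of "three".

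In particular, a strongly connected Markov chain is identifiable from samples as soon as one transition is absent.

**Main Result 3 (see Theorem 3).** For a strongly connected model with one input and one output, sampling is lossless unless the input-output pair is saturated and the graph has a directed cycle of length at least three. In that case it is not lossless. With several inputs and outputs, one unsaturated pair makes sampling lossless.

These results leave the following cases open.

**Problem 1.** Classify the systems of $r\ge n-1$ linear restrictions that do not come from a graph. Classify the models with several inputs or outputs in which every pair is saturated.

## IV. Examples

### A. How the usual reasoning can mislead

*1) More restrictions can bring aliasing back.* Let $n=3$. By Main Result 1, the restriction $a_{31}=0$ gives identifiability from samples. Now add $a_{32}=0$. If the upper left $2\times2$ block has nonreal eigenvalues, their projectors have zero third row. So $A$ has infinitely many aliases satisfying both restrictions.

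The second family is a null subset of the first. Thus "almost every" cannot be dropped from our statements.

*2) Identifiability in continuous time can be lost.* Take the arcs $1\to2$, $2\to3$, $3\to1$, and $2\to1$. Put the leak, the input, and the output at vertex $1$. With $\mu=a_{12}+a_{32}$,

$$\frac1{H_{11}}=s+a_{01}+a_{21}-\frac{a_{21}(a_{12}s+a_{13}\mu)}{(s+\mu)(s+a_{13})}.$$

This determines the five rates up to two possibilities, so the pair is saturated. By Main Result 3, sampling is not lossless. If the arc $2\to1$ is deleted, only four rates remain and sampling becomes lossless.

### B. Positive examples

*1) Multi-state Markov models.* Consider three states that all exchange with one another, as in (1) but with independent rates, and one absorbing state. By Main Result 2, the model is identifiable from samples exactly when one or two of the three states have an arc to the absorbing state.

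*2) A cyclic model.* The cyclic model in [12, Section IV-B] has arcs $1\to2\to3\to1$, an input at $2$, and outputs at $1$ and $2$. There is no arc $2\to1$, so the coefficient of $s$ in the numerator of $H_{12}$ vanishes. This pair is unsaturated. Hence all identifiable functions found in [12] are determined by samples, for almost all positive rates and any fixed step.

## V. Proofs

### A. Monodromy of the eigenvalues

An *ear* of a subgraph is a path

$$v\to w_1\to\dots\to w_m\to z,\qquad m\ge0,$$

where $v$ and $z$ belong to the subgraph and may coincide, and the $w_j$ are new. A strongly connected graph can be built by adding ears to any one of its vertices or cycles [1].

We write $\varepsilon$ for the rate of the first arc of an ear and $x_j$ for the rate out of $w_j$. Setting $\varepsilon=0$ in every ear leaves a spanning tree, as in [12, Lemma 3].

Let $A^\circ$ be the matrix before the ear is added, and put $g(s)=\prod_j x_j/(s+x_j)$. Eliminating the new vertices from $sI-A$ leaves the Schur complement

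$$sI-A^\circ+\varepsilon\,(e_v-g(s)e_z)\,e_v^{T}.\tag{2}$$

**Proposition 1.** For every model and generic complex rates, the following hold.

1. The roots of $\prod_b p_b$ are distinct and nonzero. The monodromy group is $\prod_b\operatorname{Sym}(\Lambda_b)$.
2. For $\lambda\in\Lambda_b$, the right and left eigenvectors of $A_b$ have no zero coordinates.

*Proof.* The block $A_b$ involves only the rates of arcs that start in $b$, and its eigenvalues scale with these rates. Different components use disjoint sets of rates. So it suffices to treat one component.

We first show that (1) implies (2). We may assume $|b|\ge2$. By (1), $p_b$ is irreducible. For distinct $d,u\in b$, the $(d,u)$ entry of $\operatorname{adj}(sI-A_b)$ is nonzero, because there is a path from $u$ to $d$. Its degree is at most $|b|-2<\deg p_b$, so it is coprime to $p_b$. At a simple eigenvalue, the adjugate is a nonzero multiple of the product of the right and left eigenvectors. This gives (2).

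We now prove (1). If $b$ is not closed, keep one arc leaving $b$, call its starting vertex $\rho$, and set the rates of the other leaving arcs to zero. If $b$ is closed, let $\rho$ be any vertex of $b$. We build $b$ from $\rho$ by ears and use induction. The claim is clear for one vertex, and an ear with $m=0$ preserves it.

Consider an ear with $m\ge1$. Let $\chi^\circ=\det(sI-A^\circ)$, and let $C(s)=\operatorname{adj}(sI-A^\circ)$. By (2), the new characteristic polynomial is $F+\varepsilon F_1$, where

$$F=\chi^\circ\prod_j(s+x_j),\qquad F_1=C_{vv}\prod_j(s+x_j)-C_{vz}\prod_jx_j .$$

At $\varepsilon=0$, the nonzero roots are the old ones and the numbers $-x_j$. They are generically distinct. Loops with $\varepsilon=0$ give all permutations of the old nonzero roots and keep the labels of the $-x_j$.

Fix generic old rates and make one of the following choices, with the remaining $x_j$ generic:

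- $s_0$ is a nonzero root of $\chi^\circ$, and $x_j=-s_0$ for one index $j$;
- $s_0$ is generic, and $x_j=-s_0$ for two indices $j$.

Then $s_0$ is a double root of $F$, and the other roots are simple. Moreover,

$$F_1(s_0)=-C_{vz}(s_0)\prod_jx_j\ne0 .$$

In the first case this follows from (2) for the old graph. In the second it holds because $C_{vz}$ is a nonzero polynomial.

So $\varepsilon=-F/F_1$ has a zero of order exactly two at $s_0$. A small loop of $\varepsilon$ around $0$ exchanges the two roots near $s_0$ and fixes the others. This persists after the $x_j$ are perturbed slightly to separate the two roots at $\varepsilon=0$.

We obtain the transposition of any two new roots, and a transposition of a new root with an old nonzero root if there is one. Together with the permutations of the old roots, these generate the symmetric group. ∎

### B. Few linear restrictions (proof of Main Result 1)

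Let $L$ be a real affine space of $n\times n$ matrices of codimension $r$, with direction space $L_0$. We use the same letters for their complexifications. Annihilators are taken with respect to the form $\operatorname{tr}(XY)$.

**Lemma 1.** If $r\le n-2$, then a generic member of $L$ has distinct eigenvalues, and their monodromy group is $S_n$.

*Proof.* The closure of the conjugation orbit of $L_0$ in the Grassmannian is a projective variety. A connected solvable group acting on a nonempty projective variety has a fixed point [4, Theorem 10.4]. So this closure contains a space $L'$ that is stable under conjugation by invertible upper triangular matrices.

The annihilator $\mathcal W$ of $L'$ is stable as well and has dimension $r$. Stability under the diagonal torus shows that $\mathcal W$ is spanned by diagonal matrices and by some matrix units $E_{jl}$ with $j\ne l$.

Suppose that $\mathcal W$ contains a nonscalar matrix $\operatorname{diag}(d_1,\dots,d_n)$. Taking commutators, it contains $E_{jl}$ for all $j<l$ with $d_j\ne d_l$. There are at least $n-1$ such pairs, which is impossible.

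Therefore $L'$ contains all traceless matrices that vanish at certain off-diagonal positions, at most $n-2$ in number. The complete directed graph stays strongly connected after the removal of $n-2$ arcs, since every cut has at least $n-1$ arcs in each direction.

Apply Proposition 1 to the remaining graph with $\mathrm{Leak}=V$. Subtracting a scalar matrix shifts all eigenvalues equally. So we obtain finitely many loops in $L'$, with a common base point and distinct eigenvalues throughout, whose permutations generate $S_n$.

Nearby loops induce the same permutations. Some conjugate of $L_0$ is close enough to $L'$ to contain such nearby loops, so $L_0$ contains loops $\gamma$ generating $S_n$. Fix $A_0\in L$. For large $t$, the loops $A_0+t\gamma=t(\gamma+A_0/t)$ lie in $L$ and induce the same permutations. ∎

**Lemma 2.** For a nonscalar matrix $W$, the map $X\mapsto WX+XW$ has rank at least $2n-2$.

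*Proof.* The rank is unchanged when $W$ is conjugated or rescaled, and it cannot increase in a limit. After conjugation we may assume $W_{1n}\ne0$. Conjugate by $\operatorname{diag}(t,1,\dots,1,t^{-1})$, divide by $t^2W_{1n}$, and let $t\to\infty$. The limit is $E_{1n}$.

The nonzero entries of $E_{1n}X+XE_{1n}$ are $X_{nj}$ for $j<n$, $X_{j1}$ for $j>1$, and $X_{11}+X_{nn}$. Only $X_{n1}$ is repeated, so the rank is $2n-2$. ∎

**Theorem 1 (Main Result 1).** Let $1\le r\le n-2$. Then $L$ is identifiable from samples if and only if it is not of the form $\{\operatorname{tr}A=c\}$. For every $n\ge3$, the $n-1$ restrictions $a_{n1}=\dots=a_{n,n-1}=0$ do not give identifiability from samples.

*Proof.* The space $\{\operatorname{tr}A=c\}$ has an open subset on which the eigenvalues are simple and nonzero, and some are nonreal. There $A+K_k$ is an alias with the same trace, for any admissible $k\ne0$ (Lemma 5).

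For the last assertion, take $A$ with simple nonzero eigenvalues whose upper left $(n-1)\times(n-1)$ block has a nonreal pair. Take $k$ supported on that pair. Then $K_k$ has zero last row, so $A+K_k$ satisfies the restrictions.

Now let $L$ be any other space with $1\le r\le n-2$. Then the annihilator of $L_0$ contains a nonscalar matrix $W$.

By Lemma 1, neither $\lambda_j$ nor $\lambda_j-\lambda_l$ with $j\ne l$ is locally constant, since exchanging $\lambda_j$ with $\lambda_l$ would force $\lambda_j=\lambda_l$. So for almost all $A$ the numbers $1,e^{\lambda_1},\dots,e^{\lambda_n}$ are distinct. By Lemma 5, every alias is then $A+K_k$ with $k\ne0$ admissible. If it lies in $L$, then

$$\sum_jk_j\operatorname{tr}(WP_j)=0.\tag{3}$$

Suppose that $L$ is not identifiable from samples. There are countably many $k$ and countably many charts (see the Appendix). So (3) holds identically on some chart for some admissible $k\ne0$.

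Such a $k$ is not constant. By Lemma 6, $\operatorname{tr}(WP_j)$ does not depend on $j$, so it equals $\operatorname{tr}(W)/n$. Put $W'=W-\frac1n\operatorname{tr}(W)I$. Then $\operatorname{tr}(W'P_j)=0$ for all $j$, and hence

$$\operatorname{tr}(W'A^2)=0\quad\text{for all }A\in L .$$

The quadratic part of this identity shows that the symmetric bilinear form

$$(X,Y)\mapsto\operatorname{tr}\big((W'X+XW')Y\big)$$

vanishes on $L_0\times L_0$. Its rank is therefore at most $2r\le2n-4$. This contradicts Lemma 2. ∎

### C. The graph criterion (proof of Main Result 2)

In this subsection, spectral projectors are those of $\hat A$. For a simple eigenvalue $\lambda\in\Lambda_b$, the right eigenvector is supported on $D(b)$ and the left eigenvector on $U(b)$. Hence $P_\lambda$ is supported on $D(b)\times U(b)$. Its column sums are zero because $\lambda\ne0$.

**Lemma 3.** Let $u\in U(b)$ and $d\in D(b)$ be distinct, and suppose that $u\to d$ is not an arc of $\hat G$. If $k$ is not constant on $\Lambda_b$, then $\sum_jk_j(P_j)_{du}$ does not vanish identically on any chart.

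*Proof.* Suppose it does. By Proposition 1 and Lemma 6, $(P_\lambda)_{du}$ has the same value for all $\lambda\in\Lambda_b$. By continuity, this holds at all rates for which the elements of $\Lambda_b$ are simple eigenvalues of $\hat A$.

Set all rates to zero except those of the following arcs:

- the arcs inside $b$;
- a path from $u$ to $b$, meeting $b$ only at its end;
- a path from $b$ to $d$, meeting $b$ only at its start;
- one arc leaving $b$, if $d\in b$ and $b$ is not closed.

Either path may be trivial. The two paths share no vertex outside $b$, because such a vertex would belong to $b$. Proposition 1 applies to the resulting graph, so the elements of $\Lambda_b$ remain generically simple.

Let $J$ be the set of vertices on the two paths that lie outside $b$ and differ from $d$. Let $x_w$ be the rate out of $w\in J$. Solving the eigenvector equations along the paths gives

$$(P_\lambda)_{du}=\gamma(\lambda)\prod_{w\in J}\frac{x_w}{\lambda+x_w}.\tag{4}$$

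Here $\gamma(\lambda)$ is an entry of the spectral projector of $A_b$. If $d\notin b$, it is multiplied by $a/\lambda$, where $a$ is the rate of the arc leaving $b$. Thus $\gamma(\lambda)$ does not involve the $x_w$, and it is nonzero by Proposition 1(2).

If $J\ne\varnothing$, then (4), as a function of $x_w$, has its only pole at $-\lambda$. So it differs for different $\lambda$, a contradiction.

If $J=\varnothing$, then all remaining arcs start in $b$. The rank of $\hat A$ is then $|\Lambda_b|$, so $\hat A=\sum_{\lambda\in\Lambda_b}\lambda P_\lambda$. Let $\gamma$ be the common value of (4). Then

$$0=\hat A_{du}=\gamma\operatorname{tr}\hat A,$$

which is again a contradiction. ∎

**Theorem 2 (Main Result 2).** Fix a compartment model.

(a) For almost all positive rates, the following holds. For every compartmental alias $A'$ of $A$, there is a component $b$ with $|b|\ge3$ such that $A'$ has all arcs of $\hat G$ and all arcs $u\to d$ with $u\in U(b)$, $d\in D(b)$, $u\ne d$.

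(b) If some component with at least three vertices is full, then on a nonempty open set of positive rates $A$ has an alias in the model with positive rates.

(c) If $\mathrm{Leak}=V$ and the rates are arbitrary reals, then (a) and (b) hold with two in place of three, and with "positive" and "compartmental" omitted.

*Proof.* (a) The functions $\lambda_j$ and $\lambda_j-\lambda_l$ with $j\ne l$ are nonzero and homogeneous of degree one, so they are not locally constant. Hence $1,e^{\lambda_1},e^{\lambda_2},\dots$ are distinct for almost all rates.

By Gershgorin's theorem, $\hat A'$ has no nonzero purely imaginary eigenvalue. Lemma 5 gives $\hat A'=\hat A+K_k$ with $k\ne0$ admissible. Then $k$ takes opposite nonzero values on a nonreal pair in some $\Lambda_b$. A $2\times2$ block with positive off-diagonal entries has real eigenvalues, so $|b|\ge3$.

Consider the entry $\hat A_{du}+(K_k)_{du}$ on a chart. If $u\to d$ is an arc of $\hat G$, the two terms are homogeneous of degrees one and zero, and the first is nonzero. So the entry is not identically zero. If $u\to d$ is not an arc, but $u\in U(b)$, $d\in D(b)$ and $u\ne d$, the entry is not identically zero by Lemma 3.

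Each of these entries therefore vanishes only on a null set. Taking the union over all charts, all $k$, and all entries proves (a).

(b) A full component $b$ with $|b|\ge3$ contains a directed triangle. Give its arcs rates near $1$, and give all other arcs small generic positive rates. Then $\Lambda_b$ contains a nonreal pair. Choose an admissible $k\ne0$ supported on this pair.

The matrix $K_k$ is supported on $D(b)\times U(b)$ and has zero column sums. Since $b$ is full, $t\hat A+K_k$ belongs to the model. Its rates are positive for all large $t$, uniformly for $A$ in a small ball. By Lemma 5, it is an alias of $t\hat A$. The matrices $tA$ form the required open set.

(c) Now no component is closed, so $0$ is generically a simple eigenvalue of $\hat A$. Lemma 5 then applies to every real alias. A real $2\times2$ block can have nonreal eigenvalues, and it does so on an open set. The rest of the proof is unchanged. ∎

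If the alias in (a) belongs to the model, then $b$ is full. Together with (b) and (c), this proves Main Result 2.

### D. Partial observation (proof of Main Result 3)

Let $G$ be strongly connected. When $A$ has distinct eigenvalues, we write

$$H_{du}=\sum_\lambda\frac{R_\lambda}{s-\lambda},\qquad R_\lambda=(P_\lambda)_{du},\qquad \sum_\lambda R_\lambda=\delta_{du}.$$

**Lemma 4.** Suppose that there are no leaks, and that either $u=d$ or $u\to d$ is an arc. Then the vectors of residues are Zariski dense in the hyperplane $\sum_\lambda R_\lambda=\delta_{du}$.

*Proof.* We add ears and show by induction that, on some open set of rates, all residues but one are algebraically independent. An ear with $m=0$ preserves this property.

*Inductive step.* Let $u$ and $d$ be old vertices, and let $H^\circ$ be the old resolvent. By (2),

$$H_{du}=H^\circ_{du}+\varepsilon\,(gH^\circ_{dz}-H^\circ_{dv})H^\circ_{vu}+O(\varepsilon^2).$$

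Integrate over small circles around the poles. The old residues change by $O(\varepsilon)$. The residue near $-x_j$ is $\varepsilon\rho_j+O(\varepsilon^2)$, where

$$\rho_j=\Phi(-x_j)\,\frac{\prod_lx_l}{\prod_{l\ne j}(x_l-x_j)},\qquad \Phi=H^\circ_{dz}H^\circ_{vu}.\tag{5}$$

For positive old rates the stationary distribution is positive. So for generic old rates, $\Phi$ has a pole of order exactly two at $0$.

Expand (5) as an iterated Laurent series in the regime $x_1\ll\dots\ll x_m\ll1$. Up to a nonzero constant, the leading monomial of $\rho_j$ is $x_j^{-j}\prod_{l<j}x_l$. The exponent vectors form a nonsingular triangular matrix. Hence $\rho_1,\dots,\rho_m$ are algebraically independent functions of $x_1,\dots,x_m$.

Suppose that a nonzero polynomial vanishes on the independent old residues and the new residues. Let $Q$ be its homogeneous part of lowest degree in the new residues. Letting $\varepsilon\to0$ gives $Q(R^\circ,\rho)=0$. By the independence of the $\rho_j$, the coefficients of $Q$ vanish at $R^\circ$. By induction they are zero, a contradiction.

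*Base.* If $u=d$, start from this single vertex. Otherwise start from a cycle $d\to w_1\to\dots\to w_m\to d$ with $w_m=u$. For this cycle,

$$H_{du}=\frac{x_m}{s+x_m}\cdot\frac1{s+\varepsilon(1-g)} .$$

The residue at $0$ is $1-\varepsilon\sum_l x_l^{-1}+O(\varepsilon^2)$. For $j<m$, the residue near $-x_j$ is $\varepsilon\rho_jx_m/(x_m-x_j)+O(\varepsilon^2)$, with $\Phi=s^{-2}$ in (5).

In the regime $x_m\ll x_1\ll\dots\ll x_{m-1}$, the coefficients of $\varepsilon$ have leading monomials $x_m^{-1}$ and $x_j^{-j-2}x_m^2\prod_{l<j}x_l$. The exponent matrix is again triangular and nonsingular. The lowest-degree argument, applied to $R_0-1$ and these $m-1$ residues, shows that they are independent. ∎

**Theorem 3 (Main Result 3).** Let $G$ be strongly connected.

(a) If $G$ has no directed cycle of length at least three, or if some input-output pair is unsaturated, then sampling is lossless.

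(b) For one input and one output, the converse holds.

*Proof.* (a) For almost all positive rates, the $n$ numbers $e^\lambda$ are distinct, and $e^\lambda\ne1$ for $\lambda\ne0$. All residues are nonzero, by Proposition 1(2) and, for $\lambda=0$, by positivity of the stationary distribution.

The sequence $y_{du}(m)=\sum_\lambda R_\lambda e^{m\lambda}$ then has minimal recurrence polynomial $\prod_\lambda(z-e^\lambda)$. If $A'$ gives the same samples, this must be the characteristic polynomial of $e^{A'}$. So $A'$ has eigenvalues $\lambda+2\pi ik_\lambda$, where $k$ is admissible and real eigenvalues are unchanged. It also has the same residues for every pair. If $k=0$, the transfer functions agree.

If $G$ has no directed cycle of length at least three, then it is a bidirected tree. In that case $A$ is diagonally similar to a symmetric matrix, so $k=0$.

Now suppose that sampling is not lossless. Then one admissible $k\ne0$ occurs on a non-null subset of a chart. We fix any pair $(u,d)$ and show that it is saturated.

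Let $X\subseteq\mathbb C^N\times\mathbb C^n$ be the Zariski closure of the set of points $(\lambda_1,\dots,\lambda_N;R)$. Here we take all complex rates with distinct eigenvalues and all orderings of the eigenvalues. If there is no leak, the eigenvalue $0$ is omitted and its residue is listed last.

If a polynomial $F$ vanishes on $X$, then $F(\lambda+2\pi ik;R)$ vanishes on a non-null subset of the chart. By Lemma 6(1) and Proposition 1, it vanishes on all of $X$. So $X$ is stable under translation by $(2\pi ik;0)$. Iterating and taking the Zariski closure, it is stable under translation by $\mathbb C\,(k;0)$.

The variety $X$ is also stable under reordering. The permutations of $k$ span the hyperplane of vectors with sum zero, so $\lambda$ may be translated by any such vector. Rescaling the rates rescales $\lambda$ and fixes $R$. Since $\sum_j\lambda_j=\operatorname{tr}A$ is generically nonzero, we conclude that

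$$X=\mathbb C^N\times X',$$

where $X'$ is the closure of the set of residue vectors.

If $u\ne d$ and $u\to d$ is not an arc, then $\sum_j\lambda_jR_j=A_{du}=0$ on $X$. This forces $R_1=\dots=R_N=0$, which is false. So Lemma 4 applies to the model with its leak rates set to zero, and gives $\dim X'=n-1$. Thus $\dim X=N+n-1$. A transfer function determines its poles and residues up to order, so the pair is saturated.

(b) Suppose that the pair is saturated and that $G$ has a directed cycle of length at least three. Give the arcs of this cycle rates near $1$, and give all other arcs small positive rates. Then $A$ has a nonreal pair $\lambda,\bar\lambda$.

Choose such rates generically. The map from the rates to the $N+n-1$ coefficients is then a real submersion. So every nearby real coefficient vector comes from positive rates.

For $A$ in a small ball and large $t$, move $\lambda$ and $\bar\lambda$ by $2\pi i/t$ and $-2\pi i/t$, keeping all residues. The resulting real transfer function comes from a matrix $A'$ of the model with positive rates. The matrices $tA$ and $tA'$ give the same samples and different transfer functions. The matrices $tA$ form an open set, so sampling is not lossless. ∎

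## Appendix: General facts about aliases

### A. Real logarithms

The following description is classical (see [9], [13]).

**Lemma 5.** Let $A$ be as in Notation 1.

1. For admissible $k$, the matrix $K_k$ is real, and $e^{tA+K_k}=e^{tA}$ for all real $t$.
2. Suppose that $1,e^{\lambda_1},\dots,e^{\lambda_N}$ are distinct, and let $A'$ be an alias of $A$. Assume that $0$ is at most a simple eigenvalue of $A$, or that $A'$ has no nonzero purely imaginary eigenvalue. Then $A'=A+K_k$ for an admissible $k\ne0$.

*Proof.* For (1), conjugate eigenvalues have conjugate projectors, so $K_k$ is real. It commutes with $A$, and $e^{K_k}=I$.

For (2), $A'$ commutes with $e^A$, so it preserves the generalized eigenspaces of $e^A$. On the line belonging to $e^{\lambda_j}$, it acts as $\lambda_j+2\pi ik_j$ for an integer $k_j$.

On the generalized kernel of $A$, the eigenvalues of $A'$ lie in $2\pi i\mathbb Z$. Under either assumption they are zero. The exponential is injective on nilpotent matrices, so $A'=A$ there. Finally, $k$ is admissible because $A'$ is real. ∎

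### B. From null sets to identities

Consider a real affine space of matrices whose generic member has $N$ nonzero eigenvalues, all simple. Remove the proper subvariety where this fails. Cover the remaining real points by countably many balls on which the $\lambda_j$ and $P_j$ are labelled analytically. We call these balls *charts*. On a chart, complex conjugation acts on the labels in a fixed way.

**Lemma 6.**

1. A polynomial in the $\lambda_j$ and the entries of $A$ and the $P_j$ either vanishes on a null subset of a chart or vanishes identically there. In the latter case, it vanishes at all generic complex points, for every labelling obtained by analytic continuation.
2. Suppose that the monodromy group contains all permutations of a set $\Lambda$ of eigenvalues that fix the others. Let $\varphi$ be a linear function of a matrix, and let $k$ be nonconstant on $\Lambda$. If $\sum_jk_j\varphi(P_j)$ vanishes identically on a chart, then $\varphi(P_\lambda)$ is the same for all $\lambda\in\Lambda$ at every generic point.

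*Proof.* The zero set of a nonzero analytic function is null. A holomorphic function that vanishes on a real ball vanishes on a complex neighborhood of it, and so along every continuation. This proves (1).

For (2), choose $\lambda_j,\lambda_l\in\Lambda$ with $k_j\ne k_l$. Continue the identity along a loop that exchanges only these two eigenvalues, and subtract. We get $(k_j-k_l)(\varphi(P_j)-\varphi(P_l))=0$. Further continuation gives the same equality for every pair in $\Lambda$. ∎
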